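\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\mu}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BK}{\mathbb K}
\newcommand{\BX}{\mathbb X}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qeda}{\hfill$\square$\medskip}

\title{\bf Good measures for semilinear elliptic equations\\ with Leray-Hardy potential and arbitrary absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
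Let $\Om\subset\R^N_+$, $N\geq2$, be a bounded smooth domain with $0\in\bOm$, and let $\mu\geq-\frac{N^2}4$. For every continuous nondecreasing $g$ with $g(0)=0$ we determine the signed measures for which the problem $-\Delta u+\frac{\mu}{|x|^2}u+g(u)=\nu$ in $\Om$, $u=\lambda+k\delta_0$ on $\bOm$, has a solution. The condition is an explicit one-dimensional integral test, to be satisfied almost everywhere with respect to the data. No growth, convexity or $\Delta_2$ assumption is made. We deduce a formula for the reduced measure and the exact condition of subcriticality. For $g(u)=e^u-1$, a positive interior measure is good if and only if its upper logarithmic average density of dimension $N-2$ is at most $4\pi$ almost everywhere.
\end{abstract}

\noindent{\small{\bf Key Words}: Hardy potential, good measure, reduced measure, Wolff potential.}\smallskip

\noindent{\small{\bf MSC2020}: 35J61, 35J75, 35R06, 31B15.}

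\tableofcontents

\section{Introduction}

Let $N\geq 2$ and let $\Om$ be a bounded smooth domain contained in $\R^N_+=\{x_N>0\}$, with $0\in\bOm$. By the Hardy inequality of the half-space, the operator
\[
\CL u=-\Delta u+\frac{\mu}{|x|^2}u
\]
is positive in $\Om$ for $\mu\geq\mu_1:=-\frac{N^2}{4}$, which we assume throughout. Let $g:\R\to\R$ be continuous and nondecreasing, with $g(0)=0$. The subject of this article is the problem
\begin{equation}\label{P}
\begin{array}{rl}
\CL u+g(u)=\nu\quad&\text{in }\Om,\\[1mm]
u=\lambda+k\delta_0\quad&\text{on }\bOm,
\end{array}
\end{equation}
where $\nu$ and $\lambda$ are Radon measures on $\Om$ and $\bOm\setminus\{0\}$, and $k\in\R$. Data for which a solution exists are called {\it good}.

When $\mu=0$, Gmira and V\'eron \cite{GV} proved that all boundary measures are good if
\begin{equation}\label{sub}
\int_1^\infty\big(g(s)-g(-s)\big)s^{-1-p}\,ds<\infty
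\end{equation}
with $p=\frac{N+1}{N-1}$. If $g$ is a power, the good measures are those which vanish on the null sets of a Bessel capacity. This is due to Baras and Pierre \cite{BaPi} in the interior, and to Le Gall, Dynkin and Kuznetsov, and Marcus and V\'eron on the boundary (see \cite{MV}). Ancona and Marcus \cite{AM} extended the boundary theory to a class of nonlinearities of Keller-Osserman type. For general $g$, Brezis, Marcus and Ponce \cite{BMP} and Brezis and Ponce \cite{BP} showed that a positive measure has a largest good minorant, its {\it reduced measure}. Interior good measures are described in \cite{BMP,Ma,Kl} through the existence of suitable decompositions or approximations, rather than by a quantity computed from the measure.

The exponential $g(s)=e^s-1$ illustrates the difficulty. If $N=2$, V\'azquez \cite{Va} proved that $\nu\geq 0$ is good exactly when none of its atoms exceeds $4\pi$. If $N\geq3$, the condition $\nu\leq4\pi\mathcal H^{N-2}$ of Bartolucci, Leoni, Orsina and Ponce \cite{BLOP} is sufficient but not necessary \cite{Po}, and an explicit formula for the reduced measure was asked for in \cite{BMP}. On the boundary, V\'eron \cite{Ve} gave a sufficient condition, a different necessary one, and a list of open problems.

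For $\mu\neq0$ we use the linear theory of Chen and V\'eron \cite{CV1}, which we now recall. Put $\rho(x)=\dist(x,\bOm)$, let $n_x$ be the {\it inward} unit normal at $x\in\bOm$, and set
\[
\alpha_\pm=1-\frac N2\pm\sqrt{\mu-\mu_1},\qquad
\Phi(r)=\begin{cases}r^{\alpha_-}&\text{if }\mu>\mu_1,\\ r^{\alpha_-}\ln\frac1r&\text{if }\mu=\mu_1.\end{cases}
\]
Let $H_\mu$ be the completion of $C^1_c(\Om)$ for the quadratic form of $\CL$. The first eigenvalue $\ell$ of $\CL$ is positive and has a positive eigenfunction $\gamma\in H_\mu$. There is also a positive solution $\phi$ of $\CL\phi=0$ vanishing on $\bOm\setminus\{0\}$ \cite[Theorem B]{CV1}. These functions satisfy
\begin{equation}\label{asy}
\gamma(x)\asymp\rho(x)|x|^{\alpha_+-1}\ \text{ in }\Om,\qquad
\phi(x)=\frac{\rho(x)}{|x|}\Phi(|x|)(1+o(1))\ \text{ as }x\to0 .
\end{equation}
We write $\beta=\partial\gamma/\partial n$, $L^1_\gamma=L^1(\Om,\gamma\,dx)$ and $c_\mu=\ell\int_\Om\phi\gamma\,dx$. We call $\tau=(\nu,\lambda,k)$ a {\it triplet} if
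\[
\widehat\tau:=\gamma\nu+\beta\lambda+c_\mu k\delta_0
\]
is a bounded measure on $\overline\Om$, and we put $\|\tau\|=|\widehat\tau|(\overline\Om)$. Order and absolute values of triplets are understood componentwise. Functions in $L^1_\gamma$, interior measures and boundary measures are regarded as triplets in the obvious way. The test functions form the space
\[
\BX=\big\{\zeta\in C(\overline\Om):\ \gamma\zeta\in H_\mu,\ \ \rho\gamma^{-1}\CL(\gamma\zeta)\in L^\infty(\Om)\big\}.
\]
Let $\BG$ and $\BK$ be the Green and Poisson operators of $\CL$, both of which are positive. By \cite[Theorem D]{CV1}, $v=\BH[\tau]:=\BG[\nu]+\BK[\lambda]+k\phi$ is the only function in $L^1(\Om,\rho^{-1}\gamma\,dx)$ such that
\begin{equation}\label{lin}
\int_\Om v\,\CL(\gamma\zeta)\,dx=\int_{\overline\Om}\zeta\,d\widehat\tau\qquad\text{for all }\zeta\in\BX .
\end{equation}
Hence the notion of solution introduced in \cite{CV2} can be stated as follows.

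\begin{definition}
A function $u$ is a weak solution of (\ref{P}) if $g(u)\in L^1_\gamma$ and $u+\BG[g(u)]=\BH[\tau]$. The triplet $\tau$ is good if such a function exists.
\end{definition}

Set $p^*_\mu=1-2/\alpha_-$, with $p^*_\mu=\infty$ if $(N,\mu)=(2,-1)$; thus $p_0^*=\frac{N+1}{N-1}$. The main existence theorem of Chen and V\'eron \cite[Theorem C]{CV2} asserts that every triplet is good under three assumptions: (\ref{sub}) holds with $p=\min\{p^*_\mu,p^*_0\}$, $g$ satisfies a weak $\Delta_2$-condition, and $(N,\mu)\ne(2,-1)$. Beyond the subcritical range they characterize the good measures when $g$ is a power. Later work allows more general potentials, in dimension $N\geq3$. Barbatis, Gkikas and Tertikas \cite{BGT} obtained subcritical existence for $\nu=0$ without a $\Delta_2$-condition, Gkikas and Nguyen \cite{GN} gave capacitary conditions for powers, and Bhakta, Marcus and Nguyen \cite{BMN} constructed reduced measures for arbitrary $g$. None of these results identifies the good data for a general $g$, even when $\mu=0$. This is what we do here.

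Let $\kappa=2/|\mathbb S^{N-1}|$ and
\[
\Gamma(r)=\frac{r^{2-N}}{(N-2)|\mathbb S^{N-1}|}\quad\text{if }N\geq3,\qquad \Gamma(r)=\frac1{2\pi}\ln^+\frac1r\quad\text{if }N=2 .
\]
For a finite measure $\sigma\geq0$ on $\R^N$ we consider the truncated Newtonian potential and the flat Poisson integral
\begin{equation}\label{IP}
I_\sigma(x,r)=\int\Gamma\big(\max\{r,|x-z|\}\big)\,d\sigma(z),\qquad
P_\sigma(x,r)=\int\frac{\kappa r\,d\sigma(z)}{(r^2+|x-z|^2)^{N/2}} .
\end{equation}
We write $U_\sigma=I_\sigma$ for interior measures and $U_\sigma=P_\sigma$ for boundary measures. The {\it threshold} of $\sigma$ at $x$ is
\begin{equation}\label{Theta}
\Theta_g[\sigma](x)=\sup\Big\{\theta\geq0:\ \int_0^1\frac{g\big(\theta U_\sigma(x,r)\big)}{1+U_\sigma(x,r)}\,r\,dr<\infty\Big\}\in[0,\infty].
\end{equation}
It depends only on the restriction of $\sigma$ to a neighbourhood of $x$ (Lemma \ref{l:thr}), so it is also defined for Radon measures on $\Om$ or on $\bOm\setminus\{0\}$. At the origin we put
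\begin{equation}\label{kg}
k_g=\sup\Big\{k\geq0:\ \int_0^1g\big(k\Phi(r)\big)\,r^{\alpha_++N-1}dr<\infty\Big\}\in[0,\infty].
\end{equation}
Finally, let $\check g(s)=-g(-s)$. Our main result is the following.\medskip

\noindent{\bf Theorem A} {\it Let $N\geq2$, $\mu\geq\mu_1$, and let $g$ be continuous and nondecreasing with $g(0)=0$. A triplet $(\nu,\lambda,k)$ is good if and only if the three conditions below hold:\smallskip

\noindent(i) $\Theta_g[\nu^+]\geq1$ $\nu^+$-a.e. and $\Theta_{\check g}[\nu^-]\geq1$ $\nu^-$-a.e.;\smallskip

\noindent(ii) $\Theta_g[\lambda^+]\geq1$ $\lambda^+$-a.e. and $\Theta_{\check g}[\lambda^-]\geq1$ $\lambda^-$-a.e.;\smallskip

\noindent(iii) $-k_{\check g}\leq k\leq k_g$.\smallskip

\noindent The weak solution of (\ref{P}) is then unique.}\medskip

The hypotheses of Theorem A remain in force in all the statements below. Note that the tests (i) and (ii) do not involve $\mu$, and that $\tau$ is good if and only if $\tau^+$ and $-\tau^-$ are good. A first consequence is that, of the three assumptions of \cite[Theorem C]{CV2}, the first is necessary and the other two can be dropped.\medskip

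\noindent{\bf Theorem B} {\it 1- All triplets $(\nu,\lambda,0)$ are good if and only if (\ref{sub}) holds with $p=p_0^*$.\smallskip

\noindent 2- All triplets are good if and only if (\ref{sub}) holds with $p=\min\{p^*_\mu,p_0^*\}$.\smallskip

\noindent 3- If $(N,\mu)=(2,-1)$, then $k_g=2/a_g$, where $a_g=\inf\{a>0:\int_0^\infty g(s)e^{-as}ds<\infty\}$.}\medskip

Here and below $1/0=\infty$, $1/\infty=0$ and $\inf\emptyset=\infty$. The number $a_g$ is the exponential order of growth used in \cite{Va}.

In the supercritical case, the reduced triplet of $\tau\geq0$ is constructed in \cite{CV2} by truncating $g$, and is shown there to be the largest good triplet below $\tau$. We can compute it.\medskip

\noindent{\bf Theorem C} {\it If $\tau=(\nu,\lambda,k)\geq0$, the largest good triplet below $\tau$ is given by
\[
\nu^*=\min\{1,\Theta_g[\nu]\}\,\nu,\qquad\lambda^*=\min\{1,\Theta_g[\lambda]\}\,\lambda,\qquad k^*=\min\{k,k_g\}.
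\]}

If $g(s)=|s|^{p-1}s$ with $p>1$, the threshold is $\infty$ or $0$ according as $\int_0^1U_\sigma(x,r)^{p-1}r\,dr$ is finite or not. This integral is a variant of the potential of Hedberg and Wolff \cite{HW}, which is the model for (\ref{Theta}). For faster nonlinearities the threshold takes intermediate values, and the constants in (\ref{IP}) matter. For $\nu,\lambda\geq0$ put
\begin{align*}
\overline D_\nu(x)&=\limsup_{r\to0}\frac1{\ln(1/r)}\int_r^{\rho(x)/2}\frac{\nu(B_s(x))}{\varpi_{N-2}\,s^{N-2}}\,\frac{ds}s,\\
\overline P_\lambda(x)&=\limsup_{r\to0}\frac{1}{\ln(1/r)}\int_{B_{|x|/2}(x)}\frac{\kappa r\,d\lambda(z)}{(r^2+|x-z|^2)^{N/2}},
\end{align*}
where $\varpi_{N-2}$ is the volume of the unit ball of $\R^{N-2}$ and $\varpi_0=1$. The first quantity is an upper order-two density in the sense of Bedford and Fisher \cite{BF}.\medskip

\noindent{\bf Theorem D} {\it 1- If $s^{-q}\ln g(s)\to1$ as $s\to\infty$, for some $q>0$, then
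\[
\Theta_g[\sigma](x)=\liminf_{r\to0}\frac{(2\ln(1/r))^{1/q}}{U_\sigma(x,r)} .
\]
2- Let $g(s)=e^s-1$. Then $k_g=2$ if $(N,\mu)=(2,-1)$, and $k_g=0$ otherwise. A triplet is good if and only if
\[
\overline D_{\nu^+}\leq4\pi\quad\nu^+\text{-a.e.},\qquad\overline P_{\lambda^+}\leq2\quad\lambda^+\text{-a.e.},\qquad k\leq k_g .
\]
For nonnegative data, $\nu^*=\min\{1,4\pi/\overline D_\nu\}\,\nu$ and $\lambda^*=\min\{1,2/\overline P_\lambda\}\,\lambda$.}\medskip

When $\mu=0$ these results apply, after a rigid motion, to any bounded smooth domain, and $\kappa\phi$ is the Poisson kernel with pole $0$. Theorem D then answers the question of \cite{BMP} recalled above. Our last result gives a positive answer, for every $g$, to the first two open problems of \cite[Section 3.2]{Ve}, which concern the exponential. Here $\mathbb P$ is the classical Poisson operator of $\Om$.\medskip

\noindent{\bf Theorem E} {\it Let $\lambda\geq0$ be a bounded measure on $\bOm$. The problem $-\Delta u+g(u)=0$ in $\Om$, $u=\lambda$ on $\bOm$, is solvable if and only if $\lambda$ is the limit of a nondecreasing sequence of measures $\lambda_n\geq0$ such that $g(\mathbb P[\lambda_n])\in L^1(\Om,\rho\,dx)$.}\medskip

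Since $g$ is arbitrary, the proof of Theorem A cannot afford to lose a constant factor inside $g$. We therefore work with level sets. Let $R(x,t)$ be the largest radius at which $U_\sigma(x,\cdot)$ falls to the level $t$. We compare $t^{-1}\int R(x,t)^2d\sigma(x)$ with two volumes. It controls the volume of the set where the potential of $\sigma$ exceeds $(1+\eps)t$, and it is controlled by the volume of the set where a solution exceeds $(1-\eps)t$. The function $g$ enters only when these inequalities are integrated in $t$. Removable sets and the classification of isolated singularities, which are also studied in \cite{CV2}, are not considered here.

Section 2 contains the stability properties of good triplets and the local estimates on linear potentials. In Section 3 we prove the level set inequalities and Theorem A. Theorems B to E are derived in Section 4.

\section{Good triplets and linear potentials}

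The letters $c,C$ denote positive constants which may change from line to line. We shall use that $\BG[\gamma]=\gamma/\ell$ and that, by (\ref{lin}) with $\zeta=1$,
\begin{equation}\label{mass}
\ell\int_\Om\BH[\tau]\,\gamma\,dx=\widehat\tau(\overline\Om).
\end{equation}

\subsection{Kato inequality}

The arguments of this subsection follow those of \cite{BMP}. We include them in order to cover all $N\geq 2$ and $\mu\geq\mu_1$.

\begin{lemma}\label{l:kato} Let $f\in L^1_\gamma$.\\
(i) If $z\in L^1_{loc}(\Om)$ satisfies $\CL z\leq0$ in $\mathcal D'(\Om)$ and $z\leq\BG[|f|]$, then $z\leq0$.\\
(ii) If $v=\BH[\tau]+\BG[f]$, then $|v|\leq\BH[|\tau|]+\BG[f\sgn v]$.
\end{lemma}
\Proof (i) The function $\BG[|f|]-z$ is a nonnegative supersolution of $\CL w=|f|$. It therefore dominates the Green potential of $|f|$ in every smooth domain $\Om'\Subset\Om$. These potentials increase to $\BG[|f|]$ as $\Om'\uparrow\Om$, because $C_c^1(\Om)$ is dense in $H_\mu$.

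(ii) The local Kato inequality gives $\CL|v|\leq|\nu|+f\sgn v$ in $\mathcal D'(\Om)$. Thus $z=|v|-\BH[|\tau|]-\BG[f\sgn v]$ satisfies $\CL z\leq0$ and $z\leq2\BG[|f|]$, and (i) applies.\qeda

\begin{proposition}\label{p:closed} If $u_1,u_2$ are weak solutions with data $\tau_1,\tau_2$, then
\[
\int_\Om\big(\ell|u_1-u_2|+|g(u_1)-g(u_2)|\big)\gamma\,dx\leq\|\tau_1-\tau_2\| .
\]
Hence weak solutions are unique, and the set of good triplets is closed for $\|\cdot\|$.
\end{proposition}
\Proof By Lemma \ref{l:kato}, $|u_1-u_2|+\BG[|g(u_1)-g(u_2)|]\leq\BH[|\tau_1-\tau_2|]$, and the estimate follows from (\ref{mass}). If good triplets $\tau_n$ converge to $\tau$, then $u_n$ and $g(u_n)$ converge in $L^1_\gamma$ to some $u$ and to $g(u)$. By (\ref{mass}) we can pass to the limit in $u_n+\BG[g(u_n)]=\BH[\tau_n]$.\qeda

\begin{lemma}\label{l:pert} Let $v=\BH[\tau]+\BG[f]$ with $f\in L^1_\gamma$. If $g(v)\in L^1_\gamma$ and $g(v+M)\in L^1_{loc}(\Om)$ for every $M\in\R$, then $\tau$ is good.
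\end{lemma}
\Proof Put $b(x,s)=g(v(x)+s)-g(v(x))$ and $b_n=\max\{-n,\min\{b,n\}\}$, and let $F\in C_c(\Om)$. Convex minimization gives a solution $w_n\in H_\mu$ of $\CL w_n+b_n(\cdot,w_n)=F$. As $s\,b_n(x,s)\geq0$, the sequence $(w_n)$ is bounded in $H_\mu$, and a subsequence converges a.e. to some $w$. By Lemma \ref{l:kato}(ii),
\[
|w_n|+\BG\big[|b_n(\cdot,w_n)|\big]\leq\BG[|F|]\leq C\gamma .
\]
Hence $b(\cdot,w)\in L^1_\gamma$, by (\ref{mass}) and Fatou's lemma. The $w_n$ are also locally uniformly bounded, so $b_n(\cdot,w_n)\to b(\cdot,w)$ in $L^1_{loc}(\Om)$ by dominated convergence. Thus $z=w-\BG[F-b(\cdot,w)]$ satisfies $\CL z=0$ and $|z|\leq\BG[2|F|+|b(\cdot,w)|]$. By Lemma \ref{l:kato}(i), $z=0$. This means that $v+w$ is a weak solution with data $\tau+f+g(v)+F$. Let $F\to-f-g(v)$ in $L^1_\gamma$ and use Proposition \ref{p:closed}.\qeda

\subsection{Local potentials}

Fix $\delta_*\in(0,\frac1{100})$ so small that, within distance $4\delta_*$ of $\bOm$, the signed distance is smooth and $(x,r)\mapsto x+rn_x$ gives smooth coordinates. A {\it cell} is a ball $B=B_\delta(\xi)$ with $\delta<\delta_*$ and $0\notin\overline{B}_{2\delta}(\xi)$, such that either $\overline B_{2\delta}(\xi)\subset\Om$ (interior cell) or $\xi\in\bOm$ (boundary cell). A {\it piece} is a finite measure $\sigma\geq0$ with compact support in $B$ in the first case, and in $B\cap\bOm$ in the second. We treat both cases together with the following notation:
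\[
\begin{array}{lllll}
\text{interior:}&U=I,&d=N-2,&x_r=x,&V_\sigma(y)=I_\sigma(y,0),\\[2mm]
\text{boundary:}&U=P,&d=N-1,&x_r=x+rn_x,&V_\sigma(y)=\kappa\rho(y)\displaystyle\int|y-z|^{-N}d\sigma(z).
\end{array}
\]
Directly from (\ref{IP}),
\begin{equation}\label{ball}
\sigma(B_{6r}(x))\leq Cr^dU_\sigma(x,r)\qquad\text{for }0<r<\delta_* .
\end{equation}
Next, if $\omega,\sigma\geq0$ are finite measures and $x\in\supp\sigma$, then
\begin{equation}\label{dens}
\limsup_{s\to0}\frac{\omega(B_s(x))}{\sigma(B_s(x))}<a\quad\Longrightarrow\quad\sup_{r>0}\big(U_\omega(x,r)-aU_\sigma(x,r)\big)<\infty .
\end{equation}
Indeed, the restriction $\omega'$ of $\omega$ to a small ball around $x$ satisfies $\omega'(B_s(x))\leq a\sigma(B_s(x))$ for all $s$. The kernels in (\ref{IP}) are nonincreasing in $|x-z|$, so $U_{\omega'}(x,\cdot)\leq aU_\sigma(x,\cdot)$, while $U_{\omega-\omega'}(x,\cdot)$ is bounded.

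For $x,z\in\bOm$ we have $|\langle n_x,x-z\rangle|\leq C|x-z|^2$, hence $|x_r-z|^2=(r^2+|x-z|^2)(1+O(r))$. Therefore, uniformly in $x\in\bOm$ and in the boundary piece $\sigma$,
\begin{equation}\label{normal}
V_\sigma(x+rn_x)=(1+O(r))\,P_\sigma(x,r)\qquad\text{as }r\to0 .
\end{equation}

\begin{lemma}\label{l:har} For $\eps>0$ there exist $a\in(0,\frac12)$ and $r_0\in(0,\delta_*)$ such that every piece satisfies
\[
V_\sigma\geq(1-\eps)U_\sigma(x,r)-\sigma(B)\quad\text{in }B_{ar}(x_r),\qquad\text{for }x\in\supp\sigma,\ 0<r<r_0 .
\]
\end{lemma}
\Proof Let $y\in B_{ar}(x_r)$ and $z\in\supp\sigma$. In the interior case it suffices to note that $|y-z|\leq(1+a)\max\{r,|x-z|\}$; the term $\sigma(B)$ is needed only for $N=2$. In the boundary case $\rho(y)\geq(1-a)r$ and $|y-z|\leq(1+a)|x_r-z|$, and we use (\ref{normal}).\qeda

In a boundary cell we need one computation. Let $z\in B\cap\bOm$, $r\geq0$ and $Q=r^2+|y-z|^2$. Then
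\[
\Delta_y\big(\rho Q^{-\frac N2}\big)=Q^{-\frac N2}\Delta\rho+2NQ^{-\frac N2-1}\big(\rho-\langle\nabla\rho,y-z\rangle\big)-N(N+2)r^2\rho Q^{-\frac N2-2}.
\]
Since $\rho(z)=0$, Taylor's formula gives $\rho(y)-\langle\nabla\rho(y),y-z\rangle=O(|y-z|^2)$. Thus, uniformly in $z$ and $r$,
\begin{equation}\label{lap}
-\Delta_y\big(\rho Q^{-\frac N2}\big)=N(N+2)r^2\rho\,Q^{-\frac N2-2}+O\big(Q^{-\frac N2}\big)\qquad\text{in }B\cap\Om .
\end{equation}
A {\it cut-off} for a piece $\sigma$ is a function $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\supp\sigma$.

\begin{lemma}\label{l:par} If $\chi$ is a cut-off for a piece $\sigma$, then $\chi V_\sigma=\BH[\sigma]+\BG[f]$ for some $f\in L^1_\gamma$.
\end{lemma}
\Proof Clearly $\chi V_\sigma\in L^1(\Om,\rho^{-1}\gamma\,dx)$, so it is enough to verify (\ref{lin}). Let $\zeta\in\BX$ and $\psi=\gamma\zeta$. In $B_{2\delta}(\xi)\cap\Om$ the function $\psi$ is of class $H^1$, has a bounded Laplacian and vanishes on $\bOm$. Hence $\psi\in W^{2,p}(B\cap\Om)$ for all $p<\infty$, and $\psi$ is $C^1$ up to the boundary in $B$. In the interior case (\ref{lin}) follows from $-\Delta V_\sigma=\sigma$ in $B$, with
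\[
f=\mu|y|^{-2}\chi V_\sigma-2\langle\nabla\chi,\nabla V_\sigma\rangle-V_\sigma\Delta\chi .
\]

In the boundary case let $z\in\supp\sigma$, $h_z(y)=\kappa\chi(y)\rho(y)|y-z|^{-N}$ and $f_z=\CL h_z$ in $\Om$. By (\ref{lap}) with $r=0$,
\begin{equation}\label{fz}
|f_z(y)|\leq C|y-z|^{-N}\mathbf 1_B(y).
\end{equation}
As $\gamma(y)\leq C|y-z|$ in $B\cap\Om$, the $f_z$ are bounded in $L^1_\gamma$. Green's formula in $\Om\setminus B_s(z)$ gives
\[
\int_{\Om\setminus B_s(z)}(h_z\CL\psi-\psi f_z)\,dy=\int_{\Om\cap\partial B_s(z)}(h_z\partial_s\psi-\psi\,\partial_sh_z)\,dS,
\]
where $\partial_s$ is the radial derivative from $z$. We have $\nabla\psi(z)=\beta(z)\zeta(z)n_z$. If $\vartheta$ is the angle between $y-z$ and $n_z$, the last integrand is therefore $s^{1-N}\big(\kappa N\beta(z)\zeta(z)\cos^2\vartheta+o(1)\big)$. The integral of $\cos^2\vartheta$ on the unit half-sphere is $1/(\kappa N)$. Letting $s\to0$ we obtain
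\[
\int_\Om h_z\CL\psi\,dy=\beta(z)\zeta(z)+\int_\Om\zeta f_z\gamma\,dy .
\]
Integration in $z$ proves the lemma with $f=\int f_z\,d\sigma(z)$.\qeda

The next lemma is an averaged version of the Fatou-Na\"im-Doob principle, according to which the potential of a measure singular to $\sigma$ is negligible at $\sigma$-almost every point.

\begin{lemma}\label{l:neg} Let $\sigma$ be a piece whose support $K$ has Lebesgue measure zero, and let $v=\BH[\tau]$, where $\tau\geq0$ and $\widehat\tau(K)=0$. There is $r_1>0$ such that, for $\sigma$-a.e. $x$ and every $\eta>0$,
\[
\sup_{0<r<r_1}\Big(r^{-N}\int_{B_{r/2}(x_r)}v\,dy-\eta\,U_\sigma(x,r)\Big)<\infty .
\]
\end{lemma}
\Proof Let $\chi$ be a cut-off for $\sigma$, equal to $1$ within distance $3r_1$ of $K$. Let $\omega$ be the restriction of $\widehat\tau+v\,dy$ to $B\cap\overline\Om$. It is a finite measure and $\omega(K)=0$. By the differentiation theorem for Radon measures \cite[Chapter 2]{Mat}, $\omega(B_s(x))/\sigma(B_s(x))\to0$ as $s\to0$, for $\sigma$-a.e. $x$. In view of (\ref{dens}) it suffices to prove that
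\begin{equation}\label{avg}
r^{-N}\int_{B_{r/2}(x_r)}v\,dy\leq C\,U_\omega(x,r)+C\qquad\text{for }x\in K,\ 0<r<r_1 .
\end{equation}

In an interior cell, $-\Delta v=\nu-\mu|y|^{-2}v$ is a measure whose variation is at most $C\omega$. So $v$ is the sum of the Newtonian potential of this measure and of a function harmonic in $B$. Hence $v\leq CI_\omega(\cdot,0)+C$ on $\supp\chi$. The mean of $\Gamma(|\cdot-z|)$ on $B_{r/2}(x)$ is at most $C\Gamma(\max\{r,|x-z|\})+C$, and (\ref{avg}) follows.

In a boundary cell, put $Q=r^2+|y-x|^2$ and $\psi=r\chi\rho Q^{-N/2}$. Then $\zeta=\psi/\gamma$ belongs to $\BX$, and $0\leq\zeta\leq CrQ^{-N/2}\mathbf 1_B$. By (\ref{lap}), and because $|y-x|\geq3r_1$ on $\supp\nabla\chi$,
\[
\CL\psi\geq N(N+2)r^3\chi\rho\,Q^{-\frac N2-2}-CrQ^{-\frac N2}\mathbf 1_B .
\]
The first term on the right is nonnegative, and it is at least $cr^{-N}$ on $B_{r/2}(x_r)$. Now (\ref{lin}) gives (\ref{avg}).\qeda

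\subsection{The singular point}

At the origin, Lemma \ref{l:neg} is replaced by the following statement.

\begin{lemma}\label{l:zero} If $\tau=(\nu,\lambda,0)\geq0$ and $v=\BH[\tau]$, then
\[
m(r):=\frac1{r^N\Phi(r)}\int_{B_{r/4}(re_N)}v\,dy\longrightarrow0\qquad\text{as }r\to0 .
\]
\end{lemma}
\Proof In the annulus $\{\frac14<|y|<4\}$ the domains $r^{-1}\Om$ converge smoothly to $\R^N_+$, and there $v(r\,\cdot)$ is a nonnegative supersolution for $-\Delta+16|\mu|$. The weak Harnack inequality, Hopf's barrier and (\ref{asy}) give, for small $r$,
\[
v\geq c\,m(r)\Phi(r)\frac{\rho}{r}\geq c'm(r)\phi\qquad\text{in }\Om\cap\{r<|y|<2r\},
\]
with $c'$ independent of $r$. Let $z=(c'm(r)\phi-v)^+$ in $\Om\setminus B_r(0)$ and $z=0$ in $\Om\cap B_r(0)$. Then $\CL z\leq0$, and $z$ is bounded by a multiple of $\gamma=\ell\,\BG[\gamma]$. By Lemma \ref{l:kato}(i), $z=0$. Thus, if $m(r)$ does not tend to $0$, we have $v\geq c\phi$ in all of $\Om$ for some $c>0$.

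To exclude this, let $j$ be smooth, concave and nondecreasing on $[0,\infty)$, with $j(0)=0$ and $j=1$ on $[1,\infty)$. The quotient $w=\phi/\gamma$ is smooth in $\overline\Om\setminus\{0\}$ and tends to $\infty$ at $0$. Hence, for $t>0$, the function $\zeta_t=j(w/t)$ equals $1$ near $0$ and belongs to $\BX$. Moreover
\[
\gamma^{-1}\CL(\gamma\zeta_t)=-t^{-2}j''(w/t)|\nabla w|^2+\ell\big(j(w/t)-(w/t)j'(w/t)\big)\geq0 .
\]
Applying (\ref{lin}) to $v$ and to $\phi$, we get $\int\zeta_t\,d\widehat\tau\geq c\,c_\mu$. But $\widehat\tau(\{0\})=0$, so the left-hand side tends to $0$ as $t\to\infty$, a contradiction.\qeda

\section{The integral test}

\subsection{Thresholds}

A {\it profile} is a continuous function $W:(0,\infty)\to[0,\infty)$ which tends to $0$ at infinity and satisfies
\begin{equation}\label{prof}
(r'/r)^NW(r)\leq W(r')\leq(r/r')^NW(r)\qquad\text{for }0<r'\leq r\leq1/e .
\end{equation}
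The kernels in (\ref{IP}) satisfy (\ref{prof}), so $U_\sigma(x,\cdot)$ is a profile for every finite $\sigma\geq0$. Define $\Theta_g(W)$ by (\ref{Theta}), with $W$ in place of $U_\sigma(x,\cdot)$. With the convention $\sup\emptyset=0$, put
\[
R_W(t)=\sup\{r>0:W(r)>t\},\qquad J_g(W)=\int_1^\infty\frac{R_W(t)^2}t\,dg(t),
\]
where $dg$ is the Stieltjes measure of $g$. For $t>0$ we have $W(r)\leq t$ for all positive $r\geq R_W(t)$, and $W(R_W(t))=t$ if $R_W(t)>0$. Unlike the integral in (\ref{Theta}), $J_g(W)$ is clearly nondecreasing in $W$.

\begin{lemma}\label{l:thr} For every profile, $\Theta_g(W)=\sup\{\theta\geq0:J_g(\theta W)<\infty\}$. If two profiles satisfy $W_1\leq aW_2+C$ with $a>0$, then $\Theta_g(W_2)\leq a\,\Theta_g(W_1)$.
\end{lemma}
\Proof By Fubini's theorem,
\[
S(W):=\int_0^1\frac{g(W)}{1+W}\,r\,dr=\int_0^\infty M(t)\,dg(t),\qquad M(t)=\int_{\{r<1,\ W(r)>t\}}\frac{r\,dr}{1+W(r)} .
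\]
Since $M(t)\leq\min\{1,R_W(t)^2/t\}$, the finiteness of $J_g(W)$ implies that of $S(W)$. Conversely, let $b>1$ and let $t$ be so large that $R:=R_W(bt)\leq1/e$. If $R>0$, then $W(R)=bt$, and (\ref{prof}) gives $t<W<b^2t$ on $(b^{-1/N}R,R)$. Hence $M(t)\geq cR_{W/b}(t)^2/t$ for large $t$, so the finiteness of $S(W)$ implies that of $J_g(W/b)$. For $\theta>0$, the integral in (\ref{Theta}) is finite exactly when $S(\theta W)$ is. This proves the first assertion.

If $\theta<\theta'<\Theta_g(W_2)$, then $\{\theta W_1/a>t\}\subset\{\theta'W_2>t\}$ for large $t$. Hence $J_g(\theta W_1/a)<\infty$, which proves the second assertion.\qeda

It follows that $\Theta_g[\sigma](x)$ depends only on $\sigma$ near $x$ and is nonincreasing in $\sigma$. It is a Borel function of $x$, and it is infinite where $U_\sigma(x,\cdot)$ is bounded. If $h\geq0$ is a bounded Borel function, then $(h\sigma)(B_s(x))/\sigma(B_s(x))\to h(x)$ for $\sigma$-a.e. $x$. Using (\ref{dens}) and Lemma \ref{l:thr} in both directions, we get
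\begin{equation}\label{scal}
\Theta_g[h\sigma]=\frac{\Theta_g[\sigma]}{h}\qquad\sigma\text{-a.e. on }\{h>0\}.
\end{equation}

\subsection{Level sets of potentials}

We write $R_\sigma(x,t)=R_{U_\sigma(x,\cdot)}(t)$; this is a lower semicontinuous function of $(x,t)$. The classical maximum principle of Maria and Frostman \cite[Chapter I]{La} states that, if the Newtonian potential of a compactly supported positive measure is at most $t$ on the support, then it is at most $t$ everywhere. We need a version for truncated potentials, with a constant close to $1$.

\begin{lemma}\label{l:max} For $\eps>0$ there is $A=A(N,\eps)\geq1$ with the following properties. Let $t>0$ and let $\sigma\geq0$ be a finite measure concentrated on a Borel set $E$.\\
(i) Assume $N\geq3$ and $y\in\R^N\setminus E$. If $I_\sigma(x,r)\leq t$ whenever $x\in E$ and $r\geq|x-y|/A$, then $I_\sigma(y,0)\leq(1+\eps)t$.\\
(ii) Assume $E\subset\R^{N-1}=\partial\R^N_+$ and $y=(y',y_N)\in\R^N_+$. If $P_\sigma(x,r)\leq t$ whenever $x\in E$ and $r\geq|x-y|/A$, then $P_\sigma(y',y_N)\leq(1+\eps)t$.
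\end{lemma}
\Proof We may take $t=1$. The hypotheses pass to restrictions of $\sigma$, so by inner regularity we may assume that $E$ is compact. Suppose that for each $n\geq1$ there is a counterexample $(\sigma_n,E_n)$ with $A=n$.

(i) After a translation and a scaling, $y=0$ and $\dist(0,E_n)=1$. Choose $\xi_n\in E_n$ with $|\xi_n|=1$. Since $\max\{1,|\xi_n-z|\}\leq2|z|$ on $E_n$,
\[
1+\eps<I_{\sigma_n}(0,0)\leq2^{N-2}I_{\sigma_n}(\xi_n,1)\leq2^{N-2}.
\]
Along a subsequence, $\xi_n$ converges, and the measures $\Gamma(|z|)\sigma_n$ converge weakly on the compact space $\{|z|\geq1\}\cup\{\infty\}$. Write the limit as $\Gamma(|z|)\sigma+b\,\delta_\infty$, with $b\geq0$. Then
\begin{equation}\label{contr}
I_\sigma(0,0)+b\geq1+\eps .
\end{equation}
Let $x_n\in E_n$ converge to $x$, and let $r>0$. The functions $z\mapsto\Gamma(\max\{r,|x_n-z|\})/\Gamma(|z|)$ are continuous on this compact space, equal $1$ at $\infty$, and converge uniformly. Hence $I_\sigma(x,r)+b=\lim I_{\sigma_n}(x_n,r)\leq1$. Letting $r\to0$ gives $I_\sigma(x,0)\leq1-b$. The choice $x_n=\xi_n$ shows that $b\leq1$, and every point of $\supp\sigma$ is such a limit $x$. The Maria-Frostman principle, applied to the restrictions of $\sigma$ to balls, yields $I_\sigma(0,0)\leq1-b$. This contradicts (\ref{contr}).

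(ii) We normalize $y=e_N$. Let $\xi\in\R^{N-1}$. If $B_r(\xi)$ contains a point $x\in E_n$, then $|x-y|\leq1+|\xi|+r$ and $\sigma_n(B_r(\xi))\leq\sigma_n(B_{2r}(x))\leq Cr^{N-1}P_{\sigma_n}(x,2r)$. Therefore
\begin{equation}\label{growth}
\sigma_n(B_r(\xi))\leq Cr^{N-1}\qquad\text{whenever }2nr\geq1+|\xi|+r .
\end{equation}
This holds in particular for $\xi=0$ and all $r\geq1$, so $\int_{|z|>r}|z|^{-N}d\sigma_n\leq C/r$. Along a subsequence, $\sigma_n$ thus converges vaguely to some $\sigma$, and $P_{\sigma_n}\to P_\sigma$ locally uniformly in $\R^N_+$. By (\ref{growth}), $\sigma$ has a bounded density $h$ on $\R^{N-1}$. As in (i), $P_\sigma(x,r)\leq1$ for all $x\in\supp\sigma$ and $r>0$. Since $P_\sigma(x,r)\to h(x)$ as $r\to0$ for a.e. $x$, we get $h\leq1$ a.e. Hence $P_\sigma(0,1)\leq1$, whereas $P_{\sigma_n}(0,1)>1+\eps$ for all $n$.\qeda

\begin{proposition}\label{p:level} For $\eps>0$ there is $\delta(\eps)>0$ with the following property. If $\sigma$ is a piece in a cell $B$ of radius less than $\delta(\eps)$, there exist $C$ and $t_0$ such that
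\[
\int_{B\cap\Om\cap\{V_\sigma>(1+\eps)t\}}\gamma\,dy\leq\frac Ct\int R_\sigma(z,t)^2\,d\sigma(z)\qquad\text{for all }t\geq t_0 .
\]
\end{proposition}
\Proof Let $b=(1+\eps)^{1/4}$, and let $A$ be given by Lemma \ref{l:max} with $b$ in place of $1+\eps$. Write $R(z)=R_\sigma(z,t)$.\smallskip

\noindent{\it Step 1: interior cells, $N\geq3$.} Let $y$ not be an atom of $\sigma$. The restriction of $\sigma$ to $E=\{z\neq y:|z-y|\geq AR(z)\}$ satisfies the hypothesis of Lemma \ref{l:max}(i). Hence
\[
V_\sigma(y)\leq bt+\int_{\{z:\,|z-y|<AR(z)\}}\Gamma(|y-z|)\,d\sigma(z).
\]
Integrating in $y$ we obtain
\begin{equation}\label{excess}
\int_{\R^N}(V_\sigma-bt)^+dy\leq C\int R(z)^2d\sigma(z).
\end{equation}
Since $\gamma$ is bounded in $B$, the result follows from Chebyshev's inequality.\smallskip

\noindent{\it Step 2: interior cells, $N=2$.} Here $R\leq1$. Fix $y$ and put $D_s(z)=\max\{s,|y-z|,R(z)\}$ for $s\geq0$. For $s>0$ choose $x\in\supp\sigma$ with $D_s(x)\leq2\inf_{\supp\sigma}D_s$. Then, for $z\in\supp\sigma$,
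\[
\max\{D_s(x),|x-z|\}\leq D_s(x)+D_s(z)\leq3D_s(z).
\]
Since $\Gamma(r)\leq\Gamma(3r)+1$ and $D_s(x)\geq R(x)$, we get
\[
\int\Gamma(D_s)\,d\sigma\leq I_\sigma(x,D_s(x))+\sigma(B)\leq t+\sigma(B).
\]
Let $s\to0$. If $t\geq\sigma(B)/(b-1)$ and $y$ is not an atom, it follows that
\[
V_\sigma(y)\leq bt+\frac1{2\pi}\int\ln^+\frac{R(z)}{|y-z|}\,d\sigma(z),
\]
and (\ref{excess}) holds again.\smallskip

\noindent{\it Step 3: boundary cells.} Let first $\tilde\sigma\geq0$ be a finite measure on $\R^{N-1}$. The argument of Step 1, with Lemma \ref{l:max}(ii), gives for all $t>0$
\begin{equation}\label{flat}
\begin{aligned}
\int_{\R^N_+}\big(P_{\tilde\sigma}(y',y_N)-bt\big)^+y_N\,dy&\leq\int\!\!\int_{\{y\in\R^N_+:\,|y-z|<AR_{\tilde\sigma}(z,t)\}}\frac{\kappa y_N^2}{|y-z|^N}\,dy\,d\tilde\sigma(z)\\
&\leq C\int R_{\tilde\sigma}(z,t)^2d\tilde\sigma(z).
\end{aligned}
\end{equation}
Now let $B=B_\delta(\xi)$. Let $\Pi$ be the orthogonal projection on the tangent hyperplane at $\xi$, which we identify with $\R^{N-1}$, and let $\tilde\sigma$ be the image of $\sigma$ under $\Pi$. If $\delta$ is small, then $b^{-1/N}|x-z|\leq|\Pi x-\Pi z|\leq|x-z|$ on $B_{2\delta}(\xi)\cap\bOm$. Hence, for $x$ in this set and all $r>0$,
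\[
P_\sigma(x,r)\leq P_{\tilde\sigma}(\Pi x,r)\leq bP_\sigma(x,r),\qquad\text{and so}\qquad R_{\tilde\sigma}(\Pi x,bt)\leq R_\sigma(x,t).
\]
Every $y\in B\cap\Om$ is of the form $x+rn_x$, with $x\in B_{2\delta}(\xi)\cap\bOm$ and $r<\delta$. For small $\delta$, (\ref{normal}) gives $V_\sigma(y)\leq bP_{\tilde\sigma}(\Pi x,r)$. Thus the bi-Lipschitz map $y\mapsto(\Pi x,r)$ sends $B\cap\Om\cap\{V_\sigma>b^4t\}$ into $\{P_{\tilde\sigma}>b^3t\}$. Also $\gamma(y)\leq Cr$. We conclude by Chebyshev's inequality and (\ref{flat}), with $bt$ in place of $t$.\qeda

\subsection{Proof of Theorem A}

Uniqueness is contained in Proposition \ref{p:closed}.\medskip

\noindent{\it Step 1: the conditions are sufficient.} Fix $0<\theta<\theta_1<\theta_2<1$ and $\eta>0$, and define $\eps$ by $(1+\eps)\theta_1=\theta_2$. By the Hahn decomposition and inner regularity, we can find disjoint compact sets $K_1,\dots,K_m$ with two properties. First, the restriction of $\tau$ to $K_j$ is $s_j\sigma_j$, where $s_j=\pm1$ and $\sigma_j$ is a piece with support $K_j$ in a cell $B^j$ of radius less than $\delta(\eps)$. Second,
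\[
\tau'=(0,0,k)+\sum_{j=1}^ms_j\sigma_j\qquad\text{satisfies}\qquad\|\tau-\tau'\|<\eta .
\]

Suppose $s_j=1$. By (i) or (ii) and the monotonicity of the threshold, $\Theta_g[\sigma_j]\geq1$ $\sigma_j$-a.e. By Lemma \ref{l:thr}, $x\mapsto J_g(\theta_2U_{\sigma_j}(x,\cdot))$ is finite $\sigma_j$-a.e. This function can only decrease when $\sigma_j$ is restricted. Replacing $K_j$ by a compact subset of almost full measure, we may therefore assume that it is bounded on $K_j$, and still $\|\tau-\tau'\|<\eta$. Proposition \ref{p:level}, with $t=s/\theta_2$, now gives
\begin{align*}
\int_{B^j\cap\Om}g(\theta_1V_{\sigma_j})\gamma\,dy&=\int_0^\infty\Big(\int_{B^j\cap\Om\cap\{\theta_1V_{\sigma_j}>s\}}\gamma\,dy\Big)dg(s)\\
&\leq C+C\int J_g\big(\theta_2U_{\sigma_j}(x,\cdot)\big)\,d\sigma_j(x)<\infty .
\end{align*}
If $s_j=-1$, we do the same with $\check g$. By (\ref{asy}), $\theta_1\phi(y)\leq\theta_2\Phi(|y|)$ and $\gamma(y)\leq C|y|^{\alpha_+}$ near $0$. Hence (iii) shows that $g(\theta_1k\phi)\gamma$ is integrable near $0$.

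Choose cut-offs $\chi_j$ for the $\sigma_j$, and a smooth function $0\leq\chi_0\leq1$ equal to $1$ near $0$ and supported in a small ball, so that all the supports are disjoint. Put
\begin{equation}\label{v}
v=k\chi_0\phi+\sum_{j=1}^ms_j\chi_jV_{\sigma_j}.
\end{equation}
By the above, $g(\theta_1v)\in L^1_\gamma$. For $M\in\R$, the number $\theta v+M$ lies between $0$ and $\theta_1v$ wherever $|v|$ is large, so $g(\theta v+M)\in L^1_\gamma$. The function $(1-\chi_0)\phi$ is smooth in $\overline\Om$ and vanishes on $\bOm$ and near $0$, so it is the Green potential of a bounded function. Together with Lemma \ref{l:par}, this shows that $v=\BH[\tau']+\BG[f]$ for some $f\in L^1_\gamma$. By Lemma \ref{l:pert}, $\theta\tau'$ is good. Letting $\eta\to0$ and $\theta\to1$, we conclude from Proposition \ref{p:closed} that $\tau$ is good.\medskip

\noindent{\it Step 2: conditions (i) and (ii) are necessary.} Let $u$ be a weak solution. Since $-u$ solves the problem for $\check g$ and $-\tau$, it is enough, here and in Step 3, to consider the positive parts of the data.

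The Newtonian potential of a finite measure is finite Lebesgue-a.e., so $\Theta_g[\nu^+]=\infty$ outside a Lebesgue null set. By inner regularity and (\ref{scal}), it thus suffices to prove that $\Theta_g[\sigma]\geq1$ $\sigma$-a.e. in the following situation: $\sigma$ is a piece, obtained by restricting $\nu^+$ or $\lambda^+$ to a compact Lebesgue null set $K=\supp\sigma$ which is not charged by $\tau^-$. By Lemma \ref{l:par},
\[
u=\chi V_\sigma+\BH[\tau-\sigma-f-g(u)]\geq\chi V_\sigma-v,\qquad v:=\BH\big[|\tau-\sigma|+|f|+|g(u)|\big].
\]
The triplet defining $v$ does not charge $K$, so Lemma \ref{l:neg} applies to $v$.

Fix $\eps\in(0,\frac13)$ and put $\theta=1-3\eps$. Take $a$ and $r_0$ from Lemma \ref{l:har}, and decrease $r_0$ so that $r_0<r_1$ and $\chi=1$ within distance $2r_0$ of $K$. Put $\eta=\eps a^N|B_1|/4$. By Lemma \ref{l:neg}, the closed sets
\[
E_n=\Big\{x\in K:\ r^{-N}\int_{B_{r/2}(x_r)}v\,dy\leq\eta\,U_\sigma(x,r)+n\ \text{ for all }0<r<r_0\Big\}
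\]
cover $\sigma$-almost all of $K$. Fix $n$. Choose $t_n>\max\{n/\eta,\sigma(B)/\eps\}$ so large that $R_\sigma(\cdot,t_n)<r_0$ on $K$, and let $t\geq t_n$.

Let $x\in E_n$ be such that $r=R_\sigma(x,t)>0$. Then $U_\sigma(x,r)=t$, and Chebyshev's inequality gives
\[
\big|B_{ar}(x_r)\cap\{v>\eps t\}\big|\leq\frac{(\eta t+n)r^N}{\eps t}\leq\frac12\,|B_{ar}(x_r)| .
\]
By Lemma \ref{l:har}, $V_\sigma>(1-2\eps)t$ in $B_{ar}(x_r)$. Hence $u>\theta t$ on at least half of this ball. The ball lies in $B_{2r}(x)\cap\Om$, and $\gamma\geq cr^{d+2-N}$ on it. Using (\ref{ball}) we get
\begin{equation}\label{one}
\frac{r^2}t\,\sigma(B_{6r}(x))\leq Cr^{d+2}\leq C\int_{B_{2r}(x)\cap\{u>\theta t\}}\gamma\,dy,
\end{equation}
with $C$ independent of $x$ and $t$.

By Vitali's covering lemma, the family of all these balls $B_{2r}(x)$ has a countable disjoint subfamily $B_{2R_i}(z_i)$, where $R_i=R_\sigma(z_i,t)$, such that each $B_{2r}(x)$ meets some $B_{2R_i}(z_i)$ with $r\leq2R_i$. In that case $x\in B_{6R_i}(z_i)$. Summing (\ref{one}) over the subfamily, we obtain
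\[
\frac1t\int_{E_n}R_\sigma(x,t)^2d\sigma(x)\leq\frac4t\sum_iR_i^2\,\sigma(B_{6R_i}(z_i))\leq C\int_{\{u>\theta t\}}\gamma\,dy .
\]
Put $t=s/\theta$ and integrate with respect to $dg(s)$:
\[
\int_{E_n}\int_{\theta t_n}^\infty\frac{R_\sigma(x,s/\theta)^2}s\,dg(s)\,d\sigma(x)\leq C\int_\Om g(u^+)\gamma\,dy<\infty .
\]
Therefore $J_g(\theta U_\sigma(x,\cdot))<\infty$ for $\sigma$-a.e. $x\in E_n$. As $n$ and $\eps$ are arbitrary, Lemma \ref{l:thr} gives $\Theta_g[\sigma]\geq1$ $\sigma$-a.e.\medskip

\noindent{\it Step 3: condition (iii) is necessary.} Let $k>0$. Then $u\geq k\phi-v$, where $v=\BH[(|\nu|+|g(u)|,|\lambda|,0)]$. Let $\eps\in(0,\frac12)$. By (\ref{asy}) there is $a\in(0,\frac14)$ such that $\phi\geq(1-\eps)\Phi(r)$ and $\gamma\geq cr^{\alpha_+}$ in $B_{ar}(re_N)$ for all small $r$. By Lemma \ref{l:zero}, $u\geq(1-2\eps)k\Phi(r)$ on at least half of this ball when $r$ is small. Hence
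\[
g\big((1-2\eps)k\Phi(r)\big)\,r^{\alpha_++N}\leq C\int_{\Om\cap\{r/2<|y|<2r\}}g(u^+)\gamma\,dy .
\]
Integrating with respect to $dr/r$, we find $(1-2\eps)k\leq k_g$. Thus $k\leq k_g$.\qeda

\section{The subcritical and supercritical cases}

\subsection{Proof of Theorem B}

1- Consider the profile $W(r)=r^{1-N}$. The substitution $s=\theta r^{1-N}$ shows that $\Theta_g(W)=\infty$ if $\int_1^\infty g(s)s^{-1-p_0^*}ds<\infty$, and $\Theta_g(W)=0$ otherwise. Every finite interior or boundary measure satisfies $U_\sigma(x,\cdot)\leq CW+C$. In the first case all the thresholds are therefore infinite, by Lemma \ref{l:thr}. In the second case the Dirac mass at a point $x\in\bOm\setminus\{0\}$ is not good, since $P_{\delta_x}(x,\cdot)=\kappa W$. The same applies to $\check g$, and Theorem A gives the assertion.\smallskip

\noindent 2- Let $\mu>\mu_1$. Then $\alpha_-<0$ and $\alpha_++N=2-\alpha_-$. The substitution $s=kr^{\alpha_-}$ in (\ref{kg}) shows that $k_g=\infty$ if $\int_1^\infty g(s)s^{-1-p^*_\mu}ds<\infty$, and $k_g=0$ otherwise. The same holds for $\check g$, and we conclude by part 1 and Theorem A.

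Let $\mu=\mu_1$. Then $p^*_\mu>p_0^*$, so we only have to check that (\ref{sub}) with $p=p^*_0$ implies $k_g=k_{\check g}=\infty$. By monotonicity it implies $|g(s)|\leq C(1+|s|^{p_0^*})$. The integral in (\ref{kg}) then converges for every $k$, because $\alpha_-p_0^*+\alpha_++N-1=\frac1{N-1}>0$.\smallskip

\noindent 3- Here $\alpha_\pm=0$, and for $k>0$ the integral in (\ref{kg}) equals $k^{-1}\int_0^\infty g(s)e^{-2s/k}ds$.\qeda

\subsection{Reduced measures}

\noindent{\bf Proof of Theorem C.} By Theorem A, the positive part of a good triplet is good. It is thus enough to consider triplets between $0$ and $\tau$. They have the form $(h_1\nu,h_2\lambda,k')$, with $0\leq h_1,h_2\leq1$ and $0\leq k'\leq k$. By Theorem A and (\ref{scal}), such a triplet is good if and only if $h_1\leq\Theta_g[\nu]$ $\nu$-a.e., $h_2\leq\Theta_g[\lambda]$ $\lambda$-a.e., and $k'\leq k_g$.\qeda

\noindent{\bf Proof of Theorem D.} 1- Let $W=U_\sigma(x,\cdot)$ and let $L$ be the lower limit in the statement. If $\theta<L$, there is $b<2$ such that $(\theta W(r))^q\leq b\ln\frac1r$ for small $r$. Then $g(\theta W(r))\leq Cr^{-b'}$ for any $b'\in(b,2)$, and the integral in (\ref{Theta}) converges.

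If $\theta>L$, choose $L<\theta'<\theta''<\theta$ and $r_j\to0$ such that $\theta'W(r_j)\geq(2\ln\frac1{r_j})^{1/q}$. Put $c=(\theta''/\theta)^{1/N}$. By (\ref{prof}),
\[
\theta W\geq\frac{\theta''}{\theta'}\Big(2\ln\frac1{r_j}\Big)^{1/q}\qquad\text{on }(cr_j,r_j).
\]
Since $s^{-q}\ln\frac{g(s)}{1+s/\theta}\to1$, we have $g(\theta W)/(1+W)\geq r_j^{-2}$ on this interval for large $j$. Its contribution to the integral in (\ref{Theta}) is at least $(1-c^2)/2$, so the integral diverges.\smallskip

\noindent 2- The function $\check g$ is bounded on $[0,\infty)$, so Theorem A puts no condition on $\tau^-$. Since $|\mathbb S^{N-1}|=2\pi\varpi_{N-2}$, Fubini's theorem gives, for a finite $\sigma\geq0$ and $x\in\Om$,
\[
I_\sigma(x,r)=\frac1{2\pi}\int_r^{\rho(x)/2}\frac{\sigma(B_s(x))}{\varpi_{N-2}\,s^{N-2}}\,\frac{ds}s+O(1)\qquad\text{as }r\to0 .
\]
By part 1 with $q=1$, we get $\Theta_g[\nu^+]=4\pi/\overline D_{\nu^+}$ and $\Theta_g[\lambda^+]=2/\overline P_{\lambda^+}$. If $(N,\mu)\neq(2,-1)$, then $\alpha_-<0$ and the integral in (\ref{kg}) diverges for every $k>0$. If $(N,\mu)=(2,-1)$, then $k_g=2$ by Theorem B. It remains to apply Theorems A and C.\qeda

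\subsection{Proof of Theorem E}

Here $\mu=0$ and $\gamma\asymp\rho$. We identify $\lambda$ with the triplet $\tau=(0,\lambda|_{\bOm\setminus\{0\}},\kappa\lambda(\{0\}))$, so that $\mathbb P[\lambda]=\BH[\tau]$. If $g(\mathbb P[\lambda_n])\in L^1_\gamma$, then $\lambda_n$ is good by Lemma \ref{l:pert}, because $\mathbb P[\lambda_n]$ is locally bounded. A nondecreasing limit of such measures is a limit in norm, so it is good by Proposition \ref{p:closed}.

Conversely, let $\lambda$ be good and $0<\theta<\theta_1<1$. By Theorem A we may carry out Step 1 of its proof. It provides a compact set $K=\{0\}\cup K_1\cup\dots\cup K_m$, with $\lambda(\bOm\setminus K)$ as small as we wish, and a function $v\geq0$ of the form (\ref{v}) with $g(\theta_1v)\in L^1_\gamma$.

For $z\in K_j$, the proof of Lemma \ref{l:par} shows that $\mathbb P[\delta_z]=h_z-\BG[f_z]$, where $h_z=\chi_jV_{\delta_z}$ and $f_z$ satisfies (\ref{fz}). The Green function of $-\Delta$ obeys the classical bound
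\[
G(y,w)\leq C\rho(y)\min\big\{|y-w|^{1-N},\ \rho(w)|y-w|^{-N}\big\}.
\]
We use the first bound where $|w-y|<\frac12|y-z|$, and the second one, with $\rho(w)\leq|w-z|$, elsewhere. This gives $|\BG[f_z](y)|\leq C\rho(y)|y-z|^{1-N}$. Hence, for every $\eps>0$, $\mathbb P[\delta_z]\leq(1+\eps)h_z+C_\eps$, uniformly in $z\in K_j$. It follows that $\mathbb P[\lambda|_K]\leq(1+\eps)v+C_\eps$. Choosing $(1+\eps)\theta<\theta_1$, we obtain $g(\theta\,\mathbb P[\lambda|_K])\in L^1_\gamma$.

For $n\geq2$, let $K^n$ be such a set for $\theta=1-\frac1n$, with $\lambda(\bOm\setminus K^n)\leq2^{-n}$. Put $F_n=\bigcap_{i\geq n}K^i$. The measures $\lambda_n=(1-\frac1n)\lambda|_{F_n}$ increase to $\lambda$ and satisfy $g(\mathbb P[\lambda_n])\in L^1(\Om,\rho\,dx)$.\qeda

\begin{thebibliography}{99}

\bibitem{AM} A. Ancona, M. Marcus, Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations, arXiv:1309.2810.

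\bibitem{BaPi} P. Baras, M. Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, {\it Ann. Inst. Fourier} 34 (1984), 185--206.

\bibitem{BGT} G. Barbatis, K. T. Gkikas, A. Tertikas, Heat and Martin kernel estimates for Schr\"odinger operators with critical Hardy potentials, arXiv:2207.04667.

\bibitem{BLOP} D. Bartolucci, F. Leoni, L. Orsina, A. C. Ponce, Semilinear equations with exponential nonlinearity and measure data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 799--815.

\bibitem{BF} T. Bedford, A. M. Fisher, Analogues of the Lebesgue density theorem for fractal sets of reals and integers, {\it Proc. London Math. Soc.} 64 (1992), 95--124.

\bibitem{BMN} M. Bhakta, M. Marcus, P.-T. Nguyen, Boundary value problems for semilinear Schr\"odinger equations with singular potentials and measure data, arXiv:2110.07445.

\bibitem{BMP} H. Brezis, M. Marcus, A. C. Ponce, Nonlinear elliptic equations with measures revisited, {\it Ann. of Math. Stud.} 163, Princeton Univ. Press (2007), 55--110.

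\bibitem{BP} H. Brezis, A. C. Ponce, Reduced measures on the boundary, {\it J. Funct. Anal.} 229 (2005), 95--120.

\bibitem{CV1} H. Chen, L. V\'eron, Schr\"odinger operators with Leray-Hardy potential singular on the boundary, {\it J. Differential Equations} 269 (2020); arXiv:1906.07583.

\bibitem{CV2} H. Chen, L. V\'eron, Boundary singularities of semilinear elliptic equations with Leray-Hardy potential, arXiv:1910.00336.

\bibitem{GN} K. T. Gkikas, P.-T. Nguyen, Semilinear elliptic equations involving power nonlinearities and Hardy potentials with boundary singularities, arXiv:2211.04294.

\bibitem{GV} A. Gmira, L. V\'eron, Boundary singularities of solutions of some nonlinear elliptic equations, {\it Duke Math. J.} 64 (1991), 271--324.

\bibitem{HW} L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, {\it Ann. Inst. Fourier} 33 (1983), 161--187.

\bibitem{Kl} T. Klimsiak, Nonlinear elliptic equations with integro-differential divergence form operators and measure data under sign condition on the nonlinearity, arXiv:2111.04393.

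\bibitem{La} N. S. Landkof, {\it Foundations of Modern Potential Theory}, Springer (1972).

\bibitem{Ma} M. Marcus, Remarks on nonlinear equations with measures, arXiv:1102.5692.

\bibitem{MV} M. Marcus, L. V\'eron, Removable singularities and boundary traces, {\it J. Math. Pures Appl.} 80 (2001), 879--900.

\bibitem{Mat} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press (1995).

\bibitem{Po} A. C. Ponce, How to construct good measures, in {\it Elliptic and Parabolic Problems}, Progr. Nonlinear Differential Equations Appl. 63, Birkh\"auser (2005), 375--388.

\bibitem{Va} J. L. V\'azquez, On a semilinear equation in $\R^2$ involving bounded measures, {\it Proc. Roy. Soc. Edinburgh Sect. A} 95 (1983), 181--202.

\bibitem{Ve} L. V\'eron, On the equation $-\Delta u+e^u-1=0$ with measures as boundary data, arXiv:1103.0975.

\end{thebibliography}
\end{document}
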